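\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}

\title{Division subrings of free fields and matrix points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the values of a noncommutative rational function $g$ at matrices are determined, on a free Zariski open set, by the values of $r_1,\dots,r_m$. Is $g$ a rational expression in $r_1,\dots,r_m$? We prove that it is, over every field. In particular, a rational self-map that is injective on such a set is an automorphism of the free field. This extends Augat's free Grothendieck theorem from polynomial to rational maps, and leads to an algorithm that recognises automorphisms of the free field in characteristic zero. The proof combines a derivation with a residual finiteness theorem for bimodules.
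\end{abstract}

\maketitle

\section{Introduction}

An infinite-dimensional division algebra has no non-zero finite-dimensional representations, but matrices may still approximate it well. The basic example is the \emph{free field} $D$, the universal division ring of fractions of the free algebra $R=k\langle x_1,\dots,x_d\rangle$ over a field $k$. Its elements are the noncommutative rational functions. They can be evaluated at $d$-tuples of square matrices over $k$, which we call \emph{points}. Their natural domains are the \emph{free open sets}
$$U_L=\{X \text{ a point of any size} : \det L(X)\neq 0\},$$
where $L$ is a square matrix whose entries are affine linear in $x_1,\dots,x_d$.

Evaluation decides whether two functions are equal \cite{Am66}. It is much less clear whether it decides if one function can be expressed in terms of others. In commutative algebraic geometry over $\mathbb C$, an injective polynomial self-map of affine space has a polynomial inverse, and a generically injective rational self-map has a rational inverse. The free analogue of the first statement is Augat's \emph{free Grothendieck theorem} \cite{Au19}. The free analogue of the second is the following problem.

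\begin{Question}\label{qu:main}
Let $r=(r_1,\dots,r_d)\in D^d$ be injective on a non-empty free open set. Must $x_i\mapsto r_i$ define an automorphism of $D$?
\end{Question}

We recall a positive answer being conjectured by Augat in lectures, although we know of no printed source. As far as we know, the question has been answered only for complex polynomial maps that are injective on all points. For those, Pascoe \cite{Pa14} showed that injectivity is equivalent to non-singularity of the derivative. Augat \cite{Au19} then proved that the inverse is a free polynomial map, through a detailed study of a class of algebraic series that he calls hyporational.

It is not enough to treat each size of matrices separately. The map $(x,y)\mapsto(x,\,y-xyx)$ is birational in every size, but its inverse involves the series $\sum_j x^jyx^j$, which is not a noncommutative rational function.

We answer Question \ref{qu:main} positively over every field, as a case of a theorem on arbitrary finitely generated division subalgebras of $D$.

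Let us fix some terminology. We say that $r_1,\dots,r_m$ \emph{determine} $g$ on a free open set $U$ if all these functions are defined on $U$ and, for $X,X'\in U$ of the same size,
$$r_j(X)=r_j(X')\text{ for all } j\quad\Longrightarrow\quad g(X)=g(X').$$
Put $S=D\otimes_kD^{\op}$, and let $\partial f\in S^d$ be the row of partial derivatives of $f\in D$ (see Section \ref{sec:prelims}).

\begin{teo}\label{teo:main}
Let $k$ be a field and $r_1,\dots,r_m,g\in D$. Let $E$ be the division subalgebra of $D$ generated by $r_1,\dots,r_m$. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $g\in E$;
\item $r_1,\dots,r_m$ determine $g$ on some non-empty free open set;
\item $\partial g\in S\,\partial r_1+\dots+S\,\partial r_m$.
\end{enumerate}
\end{teo}

Thus an element outside $E$ can be separated from $E$ by two matrix points, inside any prescribed non-empty free open set. This is a counterpart for free fields of M.~Hall's theorem \cite{Ha49} that finitely generated subgroups of free groups are separable.

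The passage to division rings cannot be avoided. The polynomials $x$, $xy$, $yx$, $y-yxy$ determine $y$ on all points, but the subalgebra they generate does not contain $y$, as the substitution $x=t$, $y=t^{-1}$ shows.

\begin{teo}\label{teo:aut}
Let $k$ be a field and $r\in D^d$. Then $x_i\mapsto r_i$ extends to an automorphism of $D$ if and only if $r$ is injective on some non-empty free open set.
\end{teo}

\begin{cor}\label{cor:alg}
Let $k$ be a computable field of characteristic zero. There is an algorithm that decides whether a given $r\in D^d$ defines an automorphism of $D$.
\end{cor}

The same argument gives a short proof of Augat's theorem, valid over every field (Corollary \ref{cor:poly}).

In Theorem \ref{teo:main}, the implication (a)$\implies$(b) is immediate. The implication (c)$\implies$(a) belongs to the circle of ideas of Dicks--Lewin \cite{DL82} and Schofield \cite{Sc85}. What is new is (b)$\implies$(c).

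Our plan comes from the proof by Garrido and Jaikin-Zapirain \cite{GJ23} that profinite completions detect free factors of virtually free groups. They encode a subgroup as the kernel of a derivation. They then pass between finite quotients and discrete modules by using that finitely presented modules over a free group algebra are residually finite, which rests on work of Rosenmann and Rosset \cite{RR94}. We use the same two ingredients.

There is an obstacle, however. Derivations of algebras take values in \emph{bimodules}, and finitely presented $R$-bimodules need not have any non-zero finite-dimensional quotient. The Weyl algebra in characteristic zero is an example, and two-sided Nullstellens\"atze are correspondingly delicate (see \cite{YY26}). We show in Theorem \ref{teo:null} that the obstacle disappears over $D$. A $D$-bimodule is a vector space over the right-hand copy of $D$, so finitely many equations in it involve only a partial action of $R$ on a finite-dimensional space. We first specialise the scalars to matrices, and then complete the partial action without leaving the prescribed free open set. The completion step, in Section \ref{sec:completions}, is a variant over arbitrary fields of an extension theorem that Vol\v ci\v c \cite{Vo21} proved for a different purpose.

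Membership in finitely generated subalgebras of a free algebra is undecidable \cite{Um93}. Theorem \ref{teo:main} gives no bound on the free open set in (b), and we leave the corresponding question for $D$ open.

\begin{Question}
Is membership in finitely generated division subalgebras of $D$ decidable when $k=\mathbb Q$?
\end{Question}

\section{Preliminaries}\label{sec:prelims}

All algebras are unital $k$-algebras, $k$ acts centrally on bimodules, and derivations are $k$-linear. A \textbf{point} of size $n$ is an element of $M_n(k)^d$. We occasionally use points over the algebraic closure $\bar k$, and say so when we do.

A \textbf{pencil} of size $s$ is a matrix $L=L_0+\sum_{i=1}^dL_ix_i$ with $L_i\in M_s(k)$. We put
$$L(X)=L_0\otimes I+\sum_{i=1}^dL_i\otimes X_i,\qquad L[P]=\sum_{i=0}^dL_iP\quad\text{for a subspace }P\le k^s.$$
A square matrix over $R$ is \textbf{full} if it is invertible over $D$. We use the following known results, which hold for any finite number of variables. See \cite[Chapter 7]{Co06} and \cite{CR99} for the first three, and \cite{FR04,Am66,IQS17} for the last.

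\begin{teo}\label{teo:known}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The rank over $D$ of a matrix over $R$ is the least $t$ such that it is the product of a matrix over $R$ with $t$ columns and one with $t$ rows.
\item A homomorphism from $R$ that makes all full matrices invertible extends uniquely to $D$.
\item Every $f\in D$ has a \textbf{linear representation} $f=uL^{-1}v$, where $L$ is a full pencil, $u$ is a row over $k$ and $v$ is a column over $k$.
\item A pencil $L$ of size $s$ is full if and only if $\dim L[P]\ge\dim P$ for all $P\le k^s$, and if and only if $U_L\neq\emptyset$.
\end{enumerate}
\end{teo}

The last assertion is usually stated for infinite fields, but the finite case follows. By (1) and restriction of scalars, a full pencil stays full over every finite extension of $k$, and hence over $\bar k$. It is therefore invertible at a point over a finite extension, which we may regard as a larger point over $k$. Note also that, by (1), a pencil that is invertible at a point over $\bar k$ is full.

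Since $U_L\cap U_M=U_{L\oplus M}$, a finite intersection of non-empty free open sets is a non-empty free open set. We say that $f\in D$ is \textbf{defined on} $U$ if it has a linear representation $uL^{-1}v$ with $U\subseteq U_L$. For a point $X$ of size $n$, over $k$ or $\bar k$, let $D_X$ be the set of elements $f=uL^{-1}v$ with $L(X)$ invertible, and put
$$f(X)=(u\otimes I)L(X)^{-1}(v\otimes I).$$
The next lemma is standard.

\begin{lem}\label{lem:eval}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $D_X$ is a subalgebra containing $R$, and $f\mapsto f(X)$ is a well-defined homomorphism on it with $x_i\mapsto X_i$.
\item If $A$ is a square matrix over $D_X$ and $A(X)$ is invertible, then $A$ is invertible over $D$.
\item Given finitely many elements of $D$ and finitely many invertible matrices over $D$, there is a non-empty free open set on which all of them are defined and the matrices take invertible values.
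\end{enumerate}
\end{lem}

\begin{proof}
Variables, sums and products have linear representations with the pencils
\begin{equation}\label{eq:blocks}
\begin{pmatrix}1&-x_i\\0&1\end{pmatrix},\qquad \begin{pmatrix}L&0\\0&L'\end{pmatrix},\qquad \begin{pmatrix}L&-vu'\\0&L'\end{pmatrix},
\end{equation}
and these formulas commute with evaluation. For (1) it remains to see that $uL^{-1}v=0$ implies that its value at $X$ is zero. If $L$ has size $s$, then $\tilde L=\left(\begin{smallmatrix}L&v\\u&0\end{smallmatrix}\right)$ has rank $s$ over $D$. By Theorem \ref{teo:known}(1), $\tilde L(X)$ has rank at most $sn$, so the Schur complement of $L(X)$ in it vanishes.

For (2), write $A=uL^{-1}v$ with $u,v$ matrices over $k$ and $L(X)$ invertible. Then $\tilde L(X)$ is invertible, so $\tilde L$ is full and $A$ is invertible. For (3), take linear representations of the given elements and of the entries of the given matrices and their inverses, and intersect the corresponding free open sets.
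\end{proof}

We identify $D$-bimodules with left $S$-modules by $(f\otimes g)h=fhg$. A matrix over $S$ is \textbf{defined on} $U$ if its entries are sums of tensors $f\otimes g$ with $f,g$ defined on $U$. If $X,W$ have sizes $n,b$, then Lemma \ref{lem:eval} gives a homomorphism
$$D_X\otimes D_W^{\op}\to\End(k^{n\times b}),\qquad (f\otimes g)(X,W)H=f(X)\,H\,g(W),$$
which we apply entrywise to matrices.

Let $e_1,\dots,e_d$ be the standard basis of the module of rows $S^d$. The homomorphism $x_i\mapsto(x_i,e_i)$ from $R$ to the square-zero extension $D\ltimes S^d$ makes all full matrices invertible. So there is a derivation $\partial=(\partial_1,\dots,\partial_d):D\to S^d$ with $\partial x_i=e_i$. The elements on which two derivations agree form a division subalgebra. Hence every derivation $\delta$ from $D$ to a $D$-bimodule satisfies
\begin{equation}\label{eq:chain}
\delta f=\sum_{i=1}^d\partial_if\cdot\delta x_i .
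\end{equation}

If $f=uL^{-1}v$, then $\partial f=-uL^{-1}\bigl(\sum_{i\ge1}L_ie_i\bigr)L^{-1}v$, so $\partial f$ is defined on $U_L$. Let $X,W\in U_L$ have sizes $n,b$, and let $H\in(k^{n\times b})^d$. Inverting a block triangular matrix shows that
\begin{equation}\label{eq:triangular}
Z_H=\begin{pmatrix}X&H\\0&W\end{pmatrix}\in U_L,\qquad f(Z_H)=\begin{pmatrix}f(X)&\partial f(X,W)H\\0&f(W)\end{pmatrix}.
\end{equation}
This is the usual difference-differential calculus of \cite{KV12}.

\section{Completions of partial points}\label{sec:completions}

A \textbf{partial point} $A$ consists of finite-dimensional $k$-spaces $C_0\le C$ and linear maps $A_1,\dots,A_d:C_0\to C$. We write $\iota$ for inclusion maps and, for a pencil $L$ of size $s$,
$$L(A)=L_0\otimes\iota+\sum_{i=1}^dL_i\otimes A_i:\ k^s\otimes C_0\to k^s\otimes C.$$
A \textbf{completion} of $A$ consists of a finite-dimensional space $V$, a point $X\in\End(V)^d$ and an injective linear map $\theta:C\to V$ such that $X_i\theta=\theta A_i$ on $C_0$.

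A full pencil $L$ of size $s$ is \textbf{irreducible} if $\dim L[P]>\dim P$ whenever $0\ne P\ne k^s$. If equality holds for some such $P$, then a change of bases in the source and target makes $L$ block upper triangular with square diagonal blocks. These blocks are full, by Theorem \ref{teo:known}(4). By induction, every full pencil can be put in block upper triangular form with irreducible diagonal blocks. We fix one such form and call the blocks the \textbf{factors} of $L$. A point lies in $U_L$ exactly when all factors are invertible at it.

\begin{pro}[Compare \cite{Vo21}]\label{pro:completion}
Let $A$ be a partial point and let $\Sigma$ be a finite set of irreducible pencils. If $L(A)$ is injective for every $L\in\Sigma$, then $A$ has a completion at which every $L\in\Sigma$ is invertible.
\end{pro}

\begin{proof}
We may discard the constant pencils. Every remaining $L\in\Sigma$, of size $s$, satisfies
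\begin{equation}\label{eq:onto}
\sum_{i\ge1}L_ik^s=k^s .
\end{equation}
Indeed, suppose that a non-zero functional $\lambda$ kills this sum. Then $\lambda L_0\neq0$, since $L$ is full. The space $P=\ker\lambda L_0$ has dimension $s-1$, and $L[P]\le\ker\lambda$. Irreducibility forces $s=1$, and then $L$ is constant.

Enlarging $C$, we may write $C=C_0\oplus C_1$, where $c_0=\dim C_0$ and $c_1=\dim C_1$ satisfy $c_1>sc_0$ for the size $s$ of every $L\in\Sigma$. Fix $L\in\Sigma$, and let $\pi$ be the quotient map from $k^s\otimes C$ to $(k^s\otimes C)/\im L(A)$. For $Z\in\Hom(C_1,C)^d$ put
$$\LL(Z)=\pi\circ\Bigl(L_0\otimes\iota+\sum_{i\ge1}L_i\otimes Z_i\Bigr):\ k^s\otimes C_1\to(k^s\otimes C)/\im L(A).$$
As $L(A)$ is injective, both spaces have dimension $sc_1$. So $\LL$ is a pencil whose variables are the matrix entries of the $Z_i$.

We claim that $\LL$ is full. Let $0\ne P\le k^s\otimes C_1$. Let $P_0\le k^s$ be the span of the spaces $(1\otimes\lambda)P$ for $\lambda\in C_1^*$, so that $P\le P_0\otimes C_1$. Put $Q_0=\sum_{i\ge1}L_iP_0$. Letting the $Z_i$ run over the maps of rank one, we find that
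$$\LL[P]=\pi(Q),\qquad\text{where}\quad Q=Q_0\otimes C+(L_0\otimes\iota)P.$$
If $P_0=k^s$, then $Q=k^s\otimes C$ by \eqref{eq:onto}, and so $\dim\LL[P]=sc_1\ge\dim P$.

Suppose that $P_0\ne k^s$, and let $P_1=\{p\in P_0:L_0p\in Q_0\}$. By irreducibility,
$$\dim P_0<\dim L[P_0]=\dim Q_0+\dim P_0-\dim P_1,$$
so $\dim Q_0\ge\dim P_1+1$. The kernel of the map $P\to(k^s/Q_0)\otimes C$ induced by $L_0\otimes\iota$ lies in $P_1\otimes C_1$. Therefore
$$\dim Q\ge c_1\dim Q_0+\dim P-c_1\dim P_1\ge\dim P+c_1 .$$
Since $\dim\ker\pi=sc_0<c_1$, again $\dim\LL[P]\ge\dim P$. The claim now follows from Theorem \ref{teo:known}(4).

The pencils $\LL$ attached to the different $L\in\Sigma$ have the same variables, and their direct sum is full. So they all become invertible when the variables are replaced by suitable $a\times a$ matrices, for some $a$. This substitution defines linear maps $\tilde Z_i:C_1\otimes k^a\to C\otimes k^a$. Put $V=C\otimes k^a$, and define $X_i$ to be $A_i\otimes I$ on $C_0\otimes k^a$ and $\tilde Z_i$ on $C_1\otimes k^a$.

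For $L\in\Sigma$, the operator $L(X)$ maps $k^s\otimes C_0\otimes k^a$ isomorphically onto $\ker(\pi\otimes I)$. The map it induces on the quotients is the chosen invertible value of $\LL$. Hence $L(X)$ is invertible. Finally, take $\theta(c)=c\otimes w$ for a fixed non-zero $w\in k^a$.
\end{proof}

\section{Bimodules over the free field}\label{sec:bimodules}

This section contains the main step. It says that a non-zero element of a finitely presented $D$-bimodule survives at some pair of points in any given non-empty free open set. We phrase it as a local-global principle for linear equations.

\begin{teo}\label{teo:null}
Let $T_0,T_1,\dots,T_m\in S^p$ be rows. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $T_0\in ST_1+\dots+ST_m$;
\item there is a non-empty free open set $U$, on which all the $T_j$ are defined, such that
\begin{equation}\label{eq:kernels}
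\bigcap_{j=1}^m\ker T_j(X,W)\subseteq\ker T_0(X,W)\qquad\text{for all }X,W\in U.
\end{equation}
\end{enumerate}
\end{teo}

\begin{proof}
If (1) holds, choose $U$ so that the coefficients of the linear combination are also defined on it. Conversely, suppose that (1) fails, and let $U$ be any non-empty free open set on which the $T_j$ are defined. We will find $X,W\in U$ violating \eqref{eq:kernels}.

\smallskip
\noindent\textbf{Step 1: a finite piece of the bimodule.}
Let $\B=S^p/\sum_{j\ge1}ST_j$, and let $h=(h_1,\dots,h_p)$ be the images of the standard basis vectors. Then $T_jh=0$ for $j\ge1$, while $T_0h\ne0$. Expanding the entries of the $T_j$ into tensors, write
$$T_jh=\sum_{\alpha\in I_j}f_\alpha\,h_{i(\alpha)}\,g_\alpha ,$$
where the $I_j$ are disjoint finite sets and $f_\alpha,g_\alpha$ are defined on $U$.

Taking a direct sum of pencils, choose one full pencil $L$, of size $s$, such that $U_L\subseteq U$ and $f_\alpha=u_\alpha L^{-1}v_\alpha$ for all $\alpha$. Define columns $\xi_\alpha=L^{-1}v_\alpha h_{i(\alpha)}g_\alpha\in\B^s$. Then
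\begin{equation}\label{eq:xi}
L\xi_\alpha=v_\alpha h_{i(\alpha)}g_\alpha,\qquad T_jh=\sum_{\alpha\in I_j}u_\alpha\xi_\alpha .
\end{equation}

Regard $\B$ as a right vector space over $D$. Let $\C_0$ be the span of the $h_i$ and of all entries of the $\xi_\alpha$, and let $\C=\C_0+\sum_ix_i\C_0$. Choose a basis identifying $\C$ with the space of columns $D^c$, and $\C_0$ with the first $e$ coordinates. Left multiplication by $x_i$ is a right $D$-linear map $\C_0\to\C$, so it is given by a $c\times e$ matrix $A_i$ over $D$.

Each factor $M$ of $L$ is invertible over $D$, so it acts injectively on columns over $\B$. Hence the matrix
$$M(A)=M_0\otimes\iota+\sum_{i\ge1}M_i\otimes A_i$$
over $D$ has zero right kernel. It therefore has a left inverse over $D$.

\smallskip
\noindent\textbf{Step 2: specialising the scalars.}
By Lemma \ref{lem:eval}(3), there is a point $W\in U$, of size $b$ say, with the following two properties.
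\begin{itemize}
\item $D_W$ contains the entries of the $A_i$, the entries of the chosen left inverses, and the coordinates of the $h_i$ and of the entries of the $\xi_\alpha$.
\item Some coordinate of $T_0h$ takes an invertible value at $W$.
\end{itemize}
The matrices $A_i(W)$ define a partial point $A(W)$ on $k^{eb}\le k^{cb}$. For each factor $M$ of $L$, the map $M(A(W))$ is the value of $M(A)$ at $W$. It has a left inverse, so it is injective.

\smallskip
\noindent\textbf{Step 3: completing.}
By Proposition \ref{pro:completion}, $A(W)$ has a completion $(V,X,\theta)$ with $X\in U_L\subseteq U$. For $\eta\in\C$ with coordinates in $D_W$, put
$$\overline\eta=\theta\circ\eta(W)\in\Hom(k^b,V).$$
The map $\eta\mapsto\overline\eta$ is $k$-linear and satisfies
$$\overline{\eta g}=\overline\eta\,g(W)\quad(g\in D_W),\qquad\overline{x_i\eta}=X_i\overline\eta\quad(\eta\in\C_0).$$
Put $H=(\overline{h_1},\dots,\overline{h_p})$. The first equation in \eqref{eq:xi} gives
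$$L(X)\overline{\xi_\alpha}=(v_\alpha\otimes I)H_{i(\alpha)}g_\alpha(W).$$
Since $L(X)$ is invertible, it follows that $\overline{u_\alpha\xi_\alpha}=f_\alpha(X)H_{i(\alpha)}g_\alpha(W)$. Summing over $I_j$ and using the second equation in \eqref{eq:xi}, we obtain
$$T_j(X,W)H=\overline{T_jh}.$$
This is zero for $j\ge1$. It is non-zero for $j=0$, by the choice of $W$ and the injectivity of $\theta$.
\end{proof}

\begin{rem}\label{rem:poly}
Suppose that the $T_j$ have entries in $S'=R\otimes D^{\op}$, and that the inclusion in \eqref{eq:kernels} holds for \emph{all} points $X$ and all $W\in U$. Then $T_0\in S'T_1+\dots+S'T_m$. To see this, run the same proof with $\B=(S')^p/\sum_{j\ge1}S'T_j$, dropping the requirement $U_L\subseteq U$. Now $f_\alpha\in R$, so by \eqref{eq:blocks} we can take $L$ upper unitriangular. Then $L$ is invertible over $R$ and its factors are non-zero constants, so no left action of $D$ on $\B$ is needed.
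\end{rem}

\section{Division subrings of free fields}\label{sec:subrings}

We first realise a division subalgebra as the kernel of a derivation. This observation is classical.

\begin{lem}\label{lem:kernel}
Let $E$ be a division subalgebra of $D$. The map $\delta:D\to D\otimes_ED$ given by $\delta f=f\otimes1-1\otimes f$ is a derivation, and its kernel is $E$.
\end{lem}

\begin{proof}
The Leibniz rule and the inclusion $E\subseteq\ker\delta$ are clear. If $f\notin E$, extend $\{1,f\}$ to a basis of $D$ as a right $E$-space. Then $D\otimes_ED$ is the direct sum of the spaces $w\otimes D$, for $w$ in this basis. The component of $\delta f$ in $f\otimes D$ is $f\otimes1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
(a)$\implies$(b). Consider the elements of $D$ that are determined by $r_1,\dots,r_m$ on some non-empty free open set. They include the $r_j$ and the scalars. By Lemma \ref{lem:eval} they are closed under sums, products and inverses of non-zero elements. So they include all of $E$.

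(b)$\implies$(c). Suppose that $r_1,\dots,r_m$ determine $g$ on $U$, and let $X,W\in U$. Suppose that $\partial r_j(X,W)H=0$ for all $j$. By \eqref{eq:triangular}, the points $Z_H$ and $Z_0$ lie in $U$, and $r_j(Z_H)=r_j(Z_0)$ for all $j$. Hence $g(Z_H)=g(Z_0)$, which means that $\partial g(X,W)H=0$. Now apply Theorem \ref{teo:null} with $T_0=\partial g$ and $T_j=\partial r_j$.

(c)$\implies$(a). Write $\partial g=\sum_js_j\,\partial r_j$ with $s_j\in S$, and let $\delta$ be the derivation of Lemma \ref{lem:kernel}. By \eqref{eq:chain}, $\delta g=\sum_js_j\,\delta r_j=0$. So $g\in E$.
\end{proof}

\section{Automorphisms of free fields}\label{sec:aut}

Let $r\in D^d$, and let $J\in M_d(S)$ be its \textbf{Jacobian matrix}, with rows $\partial r_1,\dots,\partial r_d$. Applying Theorem \ref{teo:main} to $g=x_1,\dots,x_d$, we see that the following conditions are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
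\item $r_1,\dots,r_d$ generate $D$ as a division algebra;
\item $r$ is injective on some non-empty free open set;
\item $J$ has a left inverse over $S$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{teo:aut}]
If $r$ defines an automorphism, then (i) holds, and hence so does (ii).

Conversely, assume (i)--(iii). Choose a non-empty free open set $U$ on which $r$, $J$ and a left inverse of $J$ are defined. For $X\in U$ of size $n$, the linear map $J(X,X)$ is injective, hence bijective. It is the differential at $X$ of the rational self-map of $M_n(\bar k)^d$ given by $r$. So that map is dominant.

Let $M$ be a full matrix over $R$. By Lemma \ref{lem:eval}(3), there is a point of $U$, of size $n$ say, at which $M$ is invertible. By dominance, there is a point $X'$ of size $n$ over $\bar k$ such that $r$ is defined at $X'$ and $M(r(X'))$ is invertible. By Lemma \ref{lem:eval}(2), $M(r)$ is invertible over $D$.

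Theorem \ref{teo:known}(2) now shows that $x_i\mapsto r_i$ extends to an endomorphism of $D$. It is injective because $D$ is a division ring, and surjective by (i).
\end{proof}

The next statement is due to Augat \cite{Au19} when $k=\mathbb C$.

\begin{cor}\label{cor:poly}
Let $k$ be any field. If $r\in R^d$ is injective on $M_n(k)^d$ for every $n$, then $x_i\mapsto r_i$ is an automorphism of $R$.
\end{cor}

\begin{proof}
By \eqref{eq:triangular}, $J(X,W)$ is injective for all $X,W$. By Remark \ref{rem:poly}, $J$ has a left inverse $T$ over $R\otimes D^{\op}$. By symmetry (reverse all words and transpose all points), it has a left inverse $T'$ over $D\otimes R^{\op}$.

The values of $J$ are square matrices over $k$, so $JT-I$ vanishes at all pairs of points of a non-empty free open set. Theorem \ref{teo:null} with $m=0$ gives $JT=I$. Hence $T=T'$, and its entries lie in
$$(R\otimes D^{\op})\cap(D\otimes R^{\op})=R\otimes R^{\op}.$$
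By the theorem of Dicks--Lewin \cite{DL82} and Schofield \cite[Chapter 12]{Sc85}, an endomorphism of $R$ whose Jacobian matrix is invertible over $R\otimes R^{\op}$ is an automorphism.
\end{proof}

\subsection{A criterion without an unknown open set}

Fix a full pencil $L$ such that $r_j=u_jL^{-1}v_j$ for all $j$. Call a pair of points $(X,W)$ \textbf{regular} if $X,W\in U_L$ and $J(X,W)$ is invertible. Regularity is unchanged when $X$ or $W$ is replaced by a direct sum of copies of itself.

The entries of $J$ are linear combinations of products of entries of $L^{-1}\otimes1$ and $1\otimes L^{-1}$. By the formulas \eqref{eq:blocks}, we can write $J=uN^{-1}v$, where $u,v$ are matrices over $k$ and $N$ is block triangular with constant off-diagonal blocks. The diagonal blocks of $N$ are copies of $L$ in the variables $x_i\otimes1$ and of the transpose of $L$ in the variables $1\otimes x_i$, and we let both kinds occur. Put
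$$\J=N\oplus\begin{pmatrix}N&v\\u&0\end{pmatrix}.$$
This is a square matrix, of size $\sigma$ say, whose entries are affine linear in the $x_i\otimes1$ and $1\otimes x_i$. A pair $(X,W)$ is regular if and only if $\J(X,W)$ is invertible.

\begin{pro}\label{pro:rectangle}
The tuple $r$ defines an automorphism of $D$ if and only if both of the following hold:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item there is a regular pair;
\item whenever $(X,W')$ and $(X',W)$ are regular, so is $(X,W)$.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that $r$ defines an automorphism. By (iii), there is a full pencil $M$ such that every pair of points at which $M$ is invertible is regular, even over $\bar k$. This gives (1).

To prove (2), take direct sums of copies so that the four points have a common size $n$ that occurs in $U_M$. In this size the polynomial $\det\J(X,W)$ can vanish only where $\det M(X)\det M(W)$ does. By Hilbert's Nullstellensatz, each of its irreducible factors over $\bar k$ divides $\det M(X)$ or $\det M(W)$. So it has the form $a(X)b(W)$, and (2) follows.

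Conversely, assume (1) and (2), and let $(X_0,W_0)$ be regular. The sets
$$\{X:\J(X,W_0)\text{ is invertible}\},\qquad\{W:\J(X_0,W)\text{ is invertible}\}$$
are non-empty free open sets; for the second one, transpose the matrix. By (2), all pairs of points in their intersection are regular. Theorem \ref{teo:null} shows that each $e_i$ lies in the span of the rows of $J$. So (iii) holds, and $r$ defines an automorphism by Theorem \ref{teo:aut}.
\end{proof}

The proof of the last lemma adapts to two groups of variables the arguments used in \cite{IQS17,DM17,IQS18} to bound the size of a point at which a full pencil is invertible. Evaluations at pairs of points are studied systematically in \cite{KVV20}.

\begin{lem}\label{lem:size}
Let $k$ have characteristic zero. If there is a regular pair, then there is one in which both points have size $\sigma+1$.
\end{lem}

\begin{proof}
Let $\rho(n,b)$ be the maximal rank of $\J(X,W)$ for $X,W$ of sizes $n,b$. As $k$ is infinite, it does not change when $k$ is extended.

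We first show that $nb$ divides $\rho(n,b)$. Let $K=\bar k(t_1,t_2,t_3,t_4)$, and consider the symbol algebras $\Delta=(t_1,t_2)_n$ and $\Delta'=(t_3,t_4)_b$ over $K$. The algebra $\Delta\otimes_K\Delta'$ is a central localisation of a quantum torus, hence a domain. So it is a division algebra of degree $nb$. Since $\Delta$ and $\Delta'$ are Zariski dense in $M_n(\bar K)$ and $M_b(\bar K)$, the maximal rank is attained with $X_i\in\Delta$ and with the transposes of the $W_i$ in $\Delta'$. There $\J(X,W)$ is a matrix over $\Delta\otimes_K\Delta'$, so its rank is a multiple of $nb$.

Now suppose that $n>\sigma$ and that there is a regular pair of sizes $n+1,b$. Deleting the last row and column of each $X_i$ deletes $\sigma b$ rows and $\sigma b$ columns of $\J(X,W)$. Thus
$$\rho(n,b)\ge\sigma(n+1)b-2\sigma b>(\sigma-1)nb .$$
By divisibility $\rho(n,b)=\sigma nb$, so there is a regular pair of sizes $n,b$. The same argument applies to the second point. Start with a regular pair whose sizes exceed $\sigma$, and lower them one step at a time.
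\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Fullness of a pencil is decidable: by Theorem \ref{teo:known}(4), an enumeration finds either a point at which it is invertible or a subspace $P$ with $\dim L[P]<\dim P$. So we can compute with linear representations and test equality in $D$.

Given $r$, compute $\J$ and its determinant at a pair of generic points of size $\sigma+1$. If this polynomial is zero, then $r$ does not define an automorphism, by Lemma \ref{lem:size} and Proposition \ref{pro:rectangle}.

Otherwise run two searches in parallel. The first looks for rational expressions in $r_1,\dots,r_d$ that equal $x_1,\dots,x_d$. The second looks for four points violating condition (2) of Proposition \ref{pro:rectangle}. By the equivalence of (i) and (ii) and Theorem \ref{teo:aut}, the first search ends exactly when $r$ defines an automorphism. By Proposition \ref{pro:rectangle}, the second ends exactly when it does not.
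\end{proof}

\end{document}
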